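\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xmin}{x_{\min}}
\newcommand{\ymin}{y_{\min}}
\newcommand{\xmax}{x_{\max}}
\newcommand{\ymax}{y_{\max}}
\newcommand{\west}{\text{west}}
\newcommand{\east}{\text{east}}
\newcommand{\south}{\text{south}}
\newcommand{\north}{\text{north}}
\newcommand{\bigO}{\mathcal{O}}

\title{How Many Sequence Pairs Suffice: \\ {\Large A Short Proof with Matching Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
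A representation of a non-overlapping placement of rectangles names, for every two rectangles, a spatial relation (west, south, east or north) that they satisfy.
Silvanus and Vygen showed that the number of representations needed to cover all placements of $n$ rectangles is
$\bigO(\frac{n!}{n^6}(\frac{11+5\sqrt5}{2})^n)$ and $\Omega(\frac{n!}{n^4}(4+2\sqrt2)^n)$.

We give a short proof of both bounds that uses no external results.
It rests on a single family of objects, the histories of a simple list process, which serves for the upper and for the lower bound.
As a consequence, the proof also closes the gap: the minimum is exactly $n!$ times the $n$-th Baxter number, and hence $\Theta(\frac{n!}{n^4}8^n)$.
\end{abstract}

\section{Introduction}

Two axis-parallel rectangles have disjoint interiors iff one of them lies west or south of the other.
Once such a relation is fixed for every pair, the non-overlap condition becomes a system of linear inequalities.
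Exact algorithms for placement problems therefore run through a \emph{complete} set of these choices, that is, a set that covers every placement of $n$ rectangles.
Let $\mu(n)$ be the smallest cardinality of such a set.

The main theorem of Silvanus and Vygen \cite{SV} states that
\begin{equation}\label{eq:SV}
\mu(n)=\bigO\Bigl(\frac{n!\,C^n}{n^6}\Bigr)
\qquad\text{and}\qquad
\mu(n)=\Omega\Bigl(\frac{n!\,c^n}{n^4}\Bigr),
\end{equation}
where $C=\frac{11+5\sqrt5}{2}>11$ and $c=4+2\sqrt2<7$.
Their upper bound analyzes the topological orders of two augmented digraphs.
Their lower bound realizes each biplane permutation by a placement, in an induction that has to resize earlier rectangles.
The two bounds then rely on the asymptotic enumeration of plane permutations \cite{BGRR} and of biplane permutations \cite{ABBMP}, respectively.

In this paper we replace both permutation classes by \emph{histories} (Section~\ref{sec:histories}).
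Their number $H_n$ is easy to estimate: a few lines give $H_n\le 8^{n-1}$ and $H_n=\Omega(7^n)$.
We then prove
\[
\mu(n)=n!\cdot H_n ,
\]
which implies \eqref{eq:SV}.
For the upper bound, an extremal choice yields a sequence pair that is determined by one of its permutations and a history.
For the lower bound, we read a history as a rule for laying rectangles on a staircase, and no rectangle is ever changed once it is laid.
Published results enter only if one wants to identify $H_n$ as a Baxter number.

\subsection{Related work}

Sequence pairs are due to Jerrum \cite{Jerrum} and to Murata et al.\ \cite{Murata}, and give $\mu(n)\le(n!)^2$.
Their connection with order dimension \cite{DM} is discussed in \cite{MK}.
Shen and Chu \cite{SC} bounded the number of general floorplans, which leads to $\mu(n)=\bigO(n!\,32^n/n^{4.5})$.
Mosaic floorplans, which have no empty rooms, are counted by the Baxter numbers \cite{Yao,ABP}.

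The closest work is \cite{SV} and the thesis of Silvanus \cite{Sil}.
The thesis computes $\mu(n)$ for small $n$ and arrives at two conjectures, which link Baxter permutations to a pattern class that appears to generate minimum complete sets.
The expectation that Baxter numbers give the exact answer is thus due to Silvanus.
We do not claim that his pattern class is the one used here.

Several ingredients below are borrowed.
From \cite{SV} we take the use of chains of pairs that satisfy only one relation, the way Observation~\ref{obs:swap} excludes a $2143$ pattern, and the plan of exhibiting many placements that need separate representations.
Boxed patterns were introduced in \cite{AKV}; see \cite{KQX} for recent work on the two that we need.
Histories follow the known generating tree of Baxter permutations \cite{BM}.
They carry the same information as twin binary trees, and Lemma~\ref{lem:inject} is close to the description of the Baxter congruence in \cite{Gir,LR}.
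Growing a placement from a corner is familiar from corner block lists \cite{Hong}.

\subsection{Definitions}

We follow the terminology of \cite{SV} and write $[n]=\{1,\dots,n\}$.
A \emph{placement} assigns to each $i\in[n]$ a rectangle $[\xmin(i),\xmax(i)]\times[\ymin(i),\ymax(i)]$ of positive width and height.
We say that $i$ is \emph{west} of $j$, and $j$ is \emph{east} of $i$, if $\xmax(i)\le\xmin(j)$.
Likewise $i$ is \emph{south} of $j$, and $j$ is \emph{north} of $i$, if $\ymax(i)\le\ymin(j)$.
All placements in this paper are \emph{feasible}: any two distinct rectangles satisfy at least one of these four relations.

A function $r$ from the ordered pairs of distinct elements of $[n]$ to $\{\west,\south,\east,\north\}$ \emph{represents} a placement if every pair $(i,j)$ satisfies the relation $r(i,j)$.
A set of such functions is \emph{complete} if each placement of $n$ rectangles is represented by one of them.

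We say that $i$ is \emph{only south} of $j$ if $(i,j)$ satisfies south and none of the other three relations; \emph{only west} is analogous.
Let $X_i$ be the open interval $(\xmin(i),\xmax(i))$.
Distinct rectangles $i,j$ have $X_i\cap X_j\ne\emptyset$ iff one of them is only south of the other.

\begin{observation}\label{obs:swap}
If $a$ is west of $b$ and $c$ is west of $d$, then $a$ is west of $d$ or $c$ is west of $b$.
The same holds for south.
\end{observation}

To see this, compare $\xmax(a)$ with $\xmax(c)$, or $\ymax(a)$ with $\ymax(c)$.

\section{Preliminaries on permutations}

For a permutation $\pi$ of $[n]$, we write $i<_\pi j$ if $\pi(i)<\pi(j)$.
A \emph{sequence pair} $(\pi,\rho)$ consists of two permutations of $[n]$.
We picture it by drawing each $i$ at the point $(\pi(i),\rho(i))$.

\subsection{Quartets}

\begin{definition}
A \emph{quartet} of $(\pi,\rho)$ is a tuple $(a,b,c,d)$ with $a<_\pi b<_\pi c<_\pi d$ whose bounding box in this picture contains no fifth element.
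It is \emph{rising} if $b<_\rho a<_\rho d<_\rho c$, and \emph{falling} if $c<_\rho d<_\rho a<_\rho b$.
A sequence pair without rising and without falling quartets is called \emph{reduced}.
\end{definition}

Rising and falling quartets are the occurrences of the boxed patterns $2143$ and $3412$; see Figure~\ref{fig:quartets}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52]
\begin{scope}
 \fill[gray!20] (1,2) rectangle (6,5);
 \foreach \x/\y/\t/\w in {1/3/a/left,2.5/2/b/below,4.5/5/c/above,6/4/d/right}
  {\fill (\x,\y) circle (4pt); \node[\w] at (\x,\y) {$\t$};}
\end{scope}
\begin{scope}[xshift=9cm]
 \fill[gray!20] (1,2) rectangle (6,5);
 \foreach \x/\y/\t/\w in {1/4/a/left,2/5/b/above,5/2/c/below,6/3/d/right}
  {\fill (\x,\y) circle (4pt); \node[\w] at (\x,\y) {$\t$};}
 \draw (3,1) circle (4pt); \draw (4,6) circle (4pt);
\end{scope}
\begin{scope}[xshift=18cm]
 \fill[gray!20] (1,2) rectangle (6,5);
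 \foreach \x/\y/\t/\w in {1/4/a/left,4/5/b/above,3/2/c/below,6/3/d/right}
  {\fill (\x,\y) circle (4pt); \node[\w] at (\x,\y) {$\t$};}
 \draw (2,1) circle (4pt); \draw (5,6) circle (4pt);
\end{scope}
\end{tikzpicture}
\caption{A rising quartet (left), a falling quartet (middle), and the result of the rearrangement in Lemma~\ref{lem:reduced} (right). The shaded boxes contain no further elements.}
\label{fig:quartets}
\end{figure}

\subsection{Histories}\label{sec:histories}

A list with $m$ entries has $m+1$ \emph{gaps}, counting its two ends.

\begin{definition}
Start with the list $(1)$. For $j=2,\dots,n$, in \emph{step} $j$, insert $j$ into any gap and then delete all entries strictly between $j$ and $j-1$.
The sequence of chosen gaps is a \emph{history}. We denote the number of histories by $H_n$.
\end{definition}

For example, a history may produce the lists $(1)$, $(2,1)$, $(2,3)$, $(2,4,3)$.

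\begin{lemma}\label{lem:count}
$H_n\le 8^{n-1}$ and $H_n=\Omega(7^n)$.
\end{lemma}

\begin{proof}
Record the numbers of entries before and after the newest entry.
A step with $d$ deletions changes this vector by $(-d,1)$ or by $(1,-d)$, depending on whether $j$ is inserted before or after $j-1$.
So histories correspond to walks in $\mathbb Z_{\ge0}^2$ that start at $(0,0)$ and take $n-1$ steps of these two types, with $d\ge0$.

There are $2^{n-1}$ sequences of types. The values $d$ have sum at most $n-1$, which leaves at most $\binom{2n-2}{n-1}\le4^{n-1}$ choices for them.

For the lower bound, a \emph{block} is a sequence of $m$ steps of each type, in any order, in which the values $d$ of each type sum to $m$.
There are $\binom{2m}{m}\binom{2m-1}{m}^2\ge 64^m/(4(2m+1)^3)$ blocks. Fix $m$ so large that this is at least $7^{2m}$.
A block started at $(m,m)$ stays in $\mathbb Z_{\ge0}^2$ and returns to $(m,m)$.
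Walk to $(m,m)$ in $2m$ steps, append as many arbitrary blocks as fit, and finish by steps with $d=0$.
This gives $H_n\ge7^{n-4m}$.
\end{proof}

\begin{lemma}\label{lem:inject}
There are at most $n!\cdot H_n$ reduced sequence pairs.
\end{lemma}

\begin{proof}
By renaming, it suffices to count the reduced pairs $(\mathrm{id},\rho)$.
Associate with $\rho$ the history that keeps the list sorted by $<_\rho$.
Suppose that two such permutations $\rho\ne\rho'$ have the same history.
Choose $i<j$ that they order differently, with $j-i$ minimum, say $i<_\rho j$ and $j<_{\rho'}i$.
On $\{i,\dots,j\}$ the two orders agree on all other pairs, so there they differ by a swap of the neighbors $i$ and $j$.

If $i$ were in the list when $j$ is inserted, the history would determine their order.
So $i$ was deleted in a step $k$ with $i+1<k<j$, and thus lies between $k-1$ and $k$ in $<_\rho$.
Hence $i$ and $j$ are not at an end of the two orders on $\{i,\dots,j\}$, which therefore read
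\[
\dots,p,i,j,q,\dots\qquad\text{and}\qquad\dots,p,j,i,q,\dots
\]
If $p<q$, then $(i,p,q,j)$ is a rising quartet of $(\mathrm{id},\rho)$.
If $q<p$, then $(i,q,p,j)$ is a falling quartet of $(\mathrm{id},\rho')$.
Both are impossible.
\end{proof}

\section{Upper bound}

We show that every placement is represented by a reduced sequence pair.
We first write down a pair without rising quartets, and then remove the falling ones.

\subsection{Sequence pairs}

The function $r_{\pi,\rho}$ of a sequence pair is given as follows. For $i<_\pi j$, let
\[
\bigl(r_{\pi,\rho}(i,j),\,r_{\pi,\rho}(j,i)\bigr):=
\begin{cases}
(\south,\north)&\text{if } i<_\rho j,\\
(\west,\east)&\text{if } j<_\rho i.
\end{cases}
\]
We say that $(\pi,\rho)$ represents a placement if $r_{\pi,\rho}$ does.
Given a placement, let $\prec$ be the transitive closure of the relation ``only south''.
It is a strict partial order, since $i\prec j$ implies that $i$ is south of $j$.

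\begin{lemma}\label{lem:pair}
Every placement is represented by a sequence pair $(\pi,\rho)$ such that $r_{\pi,\rho}(i,j)=\south$ iff $i\prec j$.
This pair has no rising quartet.
\end{lemma}

\begin{proof}
If $i\ne j$ are incomparable in $\prec$, then $X_i\cap X_j=\emptyset$. In this case write $i\lhd j$ if $i$ is west of $j$, and $j\lhd i$ otherwise.

We check that $\lhd$ is transitive. Let $i\lhd j\lhd k$, so $i$ is west of $k$.
Suppose that $i$ and $k$ are comparable, and take a chain of only-south relations joining them.
The intervals $X_m$ of its members cover an interval that reaches both sides of $X_j$, so some $X_m$ meets $X_j$.
Then $j$ is equal or comparable to $m$, and hence comparable to $i$ or to $k$. This is a contradiction, so $i\lhd k$.

Let $<_\pi$ be the union of $\prec$ and $\lhd$, and let $<_\rho$ be the union of $\prec$ and the reverse of $\lhd$.
Each is a tournament formed by two transitive relations. It has no directed triangle, because two arcs of the triangle would belong to the same relation.
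So both are total orders. By construction, $r_{\pi,\rho}(i,j)$ is south iff $i\prec j$, and west iff $i\lhd j$.

Suppose that $(a,b,c,d)$ is a rising quartet. Then $a\prec d$ and $b\prec c$.
An element $e$ with $a\prec e\prec d$ or $b\prec e\prec c$ would be a fifth element in the box.
So $a$ is only south of $d$, and $b$ is only south of $c$.
But $a$ is west of $b$ and $c$ is west of $d$, contradicting Observation~\ref{obs:swap}.
\end{proof}

\subsection{Falling quartets}

\begin{lemma}\label{lem:reduced}
Every placement is represented by a reduced sequence pair.
\end{lemma}

\begin{proof}
Among the sequence pairs that represent the placement and have no rising quartet, choose $(\pi,\rho)$ with as many south relations as possible.
Suppose that it has a falling quartet $(a,b,c,d)$.
Then $a$ is south of $b$ and $c$ is south of $d$. By Observation~\ref{obs:swap}, $c$ is south of $b$ or $a$ is south of $d$.
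We may assume the former: reflecting the placement in a vertical line exchanges $\pi$ and $\rho$, preserves both kinds of quartets, and turns ours into $(c,d,a,b)$.

Let $J:=\{e: b\le_\pi e\le_\pi c\}$. As the box has no fifth element, $J$ is the disjoint union of
\[
D:=\{e\in J: e\le_\rho c\}\qquad\text{and}\qquad U:=\{e\in J: b\le_\rho e\}.
\]
Every element of $D\setminus\{c\}$ is south of $c$, and $b$ is south of every element of $U\setminus\{b\}$. Hence all of $D$ is south of all of $U$.
Obtain $\pi'$ from $\pi$ by rearranging $J$ so that $D$ precedes $U$, keeping the order within each (Figure~\ref{fig:quartets}).
Then $(\pi',\rho)$ represents the placement and has more south relations. So it has a rising quartet $Q=(p,q,s,t)$.

\smallskip\noindent
\textbf{Case 1:} $Q$ meets both $D$ and $U$.

In both $<_{\pi'}$ and $<_\rho$, the set $D$ ends with $c$ and precedes $U$, which begins with $b$.
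So $c$ and $b$ lie in the box of $Q$, and therefore belong to $Q$.
They are consecutive in $\pi'$ and $c<_\rho b$, so $(q,s)=(c,b)$.
Among the elements $e$ with $c<_\rho e<_\rho b$, none of which is in $J$, the last one before $J$ is thus $p$ and the first one after $J$ is $t$.
This means $p=a$ and $t=d$, contradicting $d<_\rho a$.

\smallskip\noindent
\textbf{Case 2:} $Q$ misses $D$ or $U$.

Reversing all orders exchanges the roles of $D$ and $U$, so assume that $Q$ misses $U$.
Then $\pi$ and $\pi'$ order $Q$ in the same way. Since $(\pi,\rho)$ has no rising quartet, the box of $Q$ in $(\pi,\rho)$ contains further elements.
Let $u$ be the first of them in $\pi$.
The rearrangement takes $u$ out of the box, which is only possible if $u\in U$ and $t\in D$.
Hence $t<_\rho u<_\rho s$.
So $s$ is in neither $D$ nor $U$, and as $s<_\pi t$, it precedes all of $J$. In particular $s<_\pi u$.
By the choice of $u$, the tuple $(p,q,s,u)$ is now a rising quartet of $(\pi,\rho)$, a contradiction.
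\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
$\mu(n)\le n!\cdot H_n\le n!\cdot 8^{n-1}$. In particular, the upper bound in \eqref{eq:SV} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduced}, the functions $r_{\pi,\rho}$ of the reduced sequence pairs form a complete set. Apply Lemmata~\ref{lem:inject} and~\ref{lem:count}.
\end{proof}

\begin{remark}
A reader willing to quote \cite{BGRR}, as \cite{SV} does, can get the upper bound in \eqref{eq:SV} from Lemma~\ref{lem:pair} alone.
It is shown there that $\Theta(C^n/n^6)$ permutations are \emph{plane}, that is, have no pattern $2143$ whose middle entries are adjacent.
Suppose that the pair of Lemma~\ref{lem:pair} has $a<_\pi b<_\pi c<_\pi d$ and $b<_\rho a<_\rho d<_\rho c$, with $b,c$ consecutive in $\pi$.
Going from $a$ to $d$ in $\rho$, we find consecutive $a',d'$ with $a'<_\pi b$ and $c<_\pi d'$.
Nothing lies between $a'$ and $d'$, or between $b$ and $c$, in $\prec$. So both pairs are only south, and Observation~\ref{obs:swap} again gives a contradiction.
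Hence $\rho\circ\pi^{-1}$ is plane.
\end{remark}

\section{Lower bound}

We construct one placement for each history and each way of naming its rectangles, and show that no two of them have a common representation.

\subsection{Staircase placements}

\begin{lemma}\label{lem:stair}
One can assign to every history $h$ a placement $P_h$ of $n$ rectangles such that
\begin{enumerate}[(i)]
\item in $P_h$, rectangle $j-1$ is only west or only south of $j$, for $j=2,\dots,n$;
\item if $h\ne h'$, then no function represents both $P_h$ and $P_{h'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the list by a permanent first entry with rectangle $[-1,0]\times[0,1]$ and a permanent last entry with rectangle $[0,1]\times[-1,0]$. These two are discarded at the end.
We place $1,\dots,n$ in turn, treating the insertion of $1$ between them as step~$1$, and maintain two properties:
\begin{enumerate}[(A)]
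\item along the list, $\xmax$ strictly increases and $\ymax$ strictly decreases;
\item for every placed rectangle $i$, some entry $e$ has $\xmax(i)\le\xmax(e)$ and $\ymax(i)\le\ymax(e)$.
\end{enumerate}
Let $j$ be inserted between $p$ and $q$, and let $p'$ and $q'$ be its left and right neighbors after the deletions.
Give $j$ the rectangle
\[
[\xmax(p),\ \xmax(q')-\varepsilon]\times[\ymax(q),\ \ymax(p')-\varepsilon]
\]
for a sufficiently small $\varepsilon>0$; see Figure~\ref{fig:stair}.
This preserves (A). It also preserves (B), as the deleted entries have smaller $\xmax$ and smaller $\ymax$ than $j$.
The entries up to $p$ are west of $j$, and those from $q$ on are south of $j$.
By (B), every earlier rectangle is thus west or south of $j$, so the placement is feasible.

The top edges of the entries from $p'$ to $p$ have heights in $(\ymax(q),\ymax(p')]$. For small $\varepsilon$, these rectangles are therefore neither south nor north of $j$.
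Together with the symmetric statement, this gives:
\begin{equation}\label{eq:only}
\begin{gathered}
\text{the entries from $p'$ to $p$ are only west of $j$,}\\
\text{the entries from $q$ to $q'$ are only south of $j$.}
\end{gathered}
\end{equation}
For $j\ge2$ we have $j-1\in\{p',q'\}$, so (i) follows.

For (ii), let $j$ be the first step in which $h$ and $h'$ differ, and say that $h$ chooses the earlier gap.
Among the entries between the two gaps, let $e$ be the one closest to $j-1$ in the list (possibly $e=j-1$).
For either gap, $e$ is next to it, or equals $j-1$, or lies between the gap and $j-1$. So \eqref{eq:only} applies to $e$ in both histories.
Hence $e$ is only south of $j$ in $P_h$, and only west of $j$ in $P_{h'}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!20] (0,0)--(0,5)--(1,5)--(1,3)--(3,3)--(3,2)--(4.5,2)--(4.5,1)--(6,1)--(6,0)--cycle;
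\draw (0,5)--(1,5)--(1,3)--(3,3)--(3,2)--(4.5,2)--(4.5,1)--(6,1)--(6,0);
\draw[thick] (1,3) rectangle (5.7,4.7);
\node at (3.35,3.85) {$j$};
\draw[densely dotted] (1,5)--(6,5)--(6,1);
\foreach \x/\y in {1/5,3/3,4.5/2,6/1} \fill (\x,\y) circle (3pt);
\node[above] at (1,5) {$p=p'$};
\node[below left] at (3,3) {$q$};
\node[right] at (6,1) {$q'=j-1$};
\end{tikzpicture}
\caption{A step with two deletions. The dots are upper right corners of list entries.}
\label{fig:stair}
\end{figure}

\subsection{Recovering the order}

\begin{lemma}\label{lem:order}
Let $r$ represent both $P_h$ and a placement $P'$. Then for all $i<j$, rectangle $i$ is west or south of $j$ in $P'$.
\end{lemma}

\begin{proof}
This is clear if $r(i,j)$ is west or south.
We use only property (i) of Lemma~\ref{lem:stair}, which is symmetric in the two coordinates, so assume $r(i,j)=\east$.
Apply Lemma~\ref{lem:pair} to $P_h$. Property (i) forces $\pi=\mathrm{id}$, so $r_{\pi,\rho}(i,j)$ is west or south.
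As $i$ is east of $j$ in $P_h$, it is south, and hence $i\prec j$ in $P_h$.
So a chain of only-south relations leads from $i$ to $j$ in $P_h$.
The function $r$ must assign south to each of its links, so $i$ is south of $j$ in $P'$.
\end{proof}

\subsection{Completing the proof}

\begin{theorem}\label{thm:lower}
$\mu(n)\ge n!\cdot H_n=\Omega(n!\cdot7^n)$. In particular, the lower bound in \eqref{eq:SV} holds.
\end{theorem}

\begin{proof}
For a permutation $\tau$ of $[n]$, let $P_{h,\tau}$ be $P_h$ with each rectangle $j$ renamed $\tau(j)$.
Suppose that $P_{h,\sigma}$ and $P_{h',\tau}$ have a common representation. After renaming both, we may assume $\sigma=\mathrm{id}$.
By Lemma~\ref{lem:stair}(i), $\tau(j)$ is neither west nor south of $\tau(j-1)$ in $P_{h',\tau}$.
So Lemma~\ref{lem:order} gives $\tau(j-1)<\tau(j)$ for all $j\ge2$, that is, $\tau=\mathrm{id}$.
Now Lemma~\ref{lem:stair}(ii) gives $h=h'$.
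Hence these $n!\cdot H_n$ placements need pairwise different representations, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

This completes the proof of \eqref{eq:SV}. Since our two bounds coincide, two known facts now determine $\mu(n)$.

\begin{theorem}
Let $B_n$ be the number of Baxter permutations of $[n]$. Then
\[
\mu(n)=n!\cdot B_n=\Theta\Bigl(n!\cdot\frac{8^n}{n^4}\Bigr),
\]
and the reduced sequence pairs form a complete set of minimum cardinality.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that $\mu(n)=n!\cdot H_n$, attained by the reduced pairs.
By \cite{BM} (see also \cite{BGRR}), $B_n$ is the number of nodes on level $n$ of the tree whose root, on level $1$, has label $(1,1)$, and in which a node labeled $(k,l)$ has children labeled
\[
(1,l+1),\dots,(k,l+1),\quad(k+1,1),\dots,(k+1,l).
\]
After subtracting $(1,1)$ from all labels, the paths from the root are the walks in the proof of Lemma~\ref{lem:count}. So $H_n=B_n$.
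Finally, $B_n=\Theta(8^n/n^4)$ by \cite{CGHK}.
\end{proof}

\end{document}
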